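\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}{Example}[section]

\newcommand\urc{\operatorname{urc}}
\newcommand\sign{\operatorname{sign}}
\newcommand\signb{\operatorname{sign_B}}
\newcommand\urB{\operatorname{ur_B}}
\newcommand\er{\operatorname{er}}
\newcommand\PT{\mathcal{PT}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\tO{\widetilde{O}}

\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it{Proof.} \hskip 2pt}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf The Sign-imbalance of Permutation Tableaux\\ with a Given Cycle Type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
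\end{center}

\begin{abstract}
Corteel and Kim computed the sign-imbalance of permutation tableaux of length $n$. Chen and Zhou proved their formula combinatorially and found its type $B$ analogue. We refine both results by the conjugacy class of the permutation that the zigzag map assigns to a tableau. In type $A$, we determine the distribution of the number of unrestricted columns on every class, and we show by an involution that the sign-imbalance vanishes on every class with a cycle of length at least three. In type $B$, we give an exact formula that records the cycles of length one. We then obtain an asymptotic formula for the sign-imbalance of a single class, valid whenever its $2$-cycles cover at most an inverse polylogarithmic proportion of its support. It follows that the type $A$ cancellation fails in type $B$, where almost all classes have negative sign-imbalance.
\end{abstract}

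\section{Introduction}

This paper studies how the sign-imbalance of permutation tableaux of types $A$ and $B$ is divided among conjugacy classes.

Permutation tableaux go back to Steingr\'{\i}msson and Williams \cite{SW}. Take a Ferrers diagram, possibly with empty rows, and call the number of rows plus the number of columns its length $n$. Number the steps of its south-east border by $1,\ldots,n$, starting from the north-east end. Each row and column takes the number of its step as a label. A permutation tableau is a filling of the diagram with $0$'s and $1$'s such that
\begin{enumerate}
\item every column contains a $1$;
\item no $0$ has both a $1$ above it and a $1$ to its left.
\end{enumerate}
Let $\PT(n)$ be the set of these tableaux of length $n$. The zigzag map of \cite{SW} is a bijection $\Phi$ from $\PT(n)$ to the group $S_n$ of permutations of $[n]=\{1,\ldots,n\}$. To find the $i$th entry of $\Phi(T)$, enter row $i$ from the left or column $i$ from the top, switch between moving east and south at every $1$, and read the label at the exit.

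A column is unrestricted if none of its $0$'s has a $1$ to its left. Write $\urc(T)$ for the number of unrestricted columns, and put $\sign(T)=(-1)^{\urc(T)}$. Corteel and Kim \cite{CK} found the generating function of $\urc$ and deduced the following formula, for which Chen and Zhou \cite{CZ} gave a combinatorial proof.

\begin{thm}[\cite{CK,CZ}]\label{th:old}
We have
\[
\sum_{T\in\PT(n)}\sign(T)=\operatorname{Re}\,(1+\sqrt{-1})^n=\sum_{k\ge0}(-1)^k\binom{n}{2k}.
\]
\end{thm}

By the cycle type of $T$ we mean that of $\Phi(T)$. Let $p_1,p_2,\ldots$ be indeterminates. For a permutation $\pi$ with cycle lengths $\lambda_1,\lambda_2,\ldots$, set $p_\pi=p_{\lambda_1}p_{\lambda_2}\cdots$. Let $h_n=\frac1{n!}\sum_{\pi\in S_n}p_\pi$, so that
\[
\sum_{n\ge0}h_nx^n=\exp\Big(\sum_{k\ge1}\frac{p_kx^k}{k}\Big).
\]
Write $(t)_n=t(t+1)\cdots(t+n-1)$. Our first result gives the distribution of $\urc$ for every cycle type.

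\begin{thm}\label{th:gf}
We have
\[
\sum_{n\ge0}x^n\sum_{T\in\PT(n)}t^{\urc(T)}p_{\Phi(T)}
=\frac{\sum_{n\ge0}(t)_n\,h_nx^n}{\sum_{n\ge0}(t-1)_n\,h_nx^n}.
\]
\end{thm}

The generating function of Corteel and Kim is the case $p_1=p_2=\cdots=1$. At $t=-1$, each term of the binomial sum in Theorem \ref{th:old} comes from a single conjugacy class.

\begin{thm}\label{th:A}
The sum of $\sign(T)$ over the tableaux $T\in\PT(n)$ of cycle type $\lambda$ equals
\[
\begin{cases}
(-1)^k\binom{n}{2k},&\text{if $\lambda=(2^k,1^{n-2k})$,}\\[4pt]
0,&\text{if $\lambda$ has a part greater than $2$.}
\end{cases}
\]
\end{thm}

As we recall in Section 2, $\urc$ corresponds to a record statistic on permutations, and several earlier works bear on Theorem \ref{th:gf} for this reason. The continued fractions of Sokal and Zeng \cite{SZ} count this statistic together with the numbers of cycles and fixed points, though not with the cycle lengths. Dubach \cite{Du} proved limit laws for records on a conjugacy class. The closest work is that of Grinberg \cite{Gr}, who found the eigenvalues of the somewhere-to-below shuffles on Specht modules. The record enumerator in the group algebra is a polynomial in these shuffles, so taking traces in his theorem gives another route to Theorem \ref{th:gf}. This suggested the formula to us; our proof is direct and uses no representation theory. Finally, for $t=\gamma+1$ the right-hand side of Theorem \ref{th:gf} is the moment series attached by Benaych-Georges, Cuenca and Gorin \cite{BCG} to the $\gamma$-cumulants $p_1,p_2,\ldots$.

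Our remaining results concern the type $B$ permutation tableaux of Lam and Williams \cite{LW}. Start with a Ferrers diagram of length $n$ with $k$ columns, where now rows and columns may both be empty, and add rows of lengths $1,\ldots,k$ on top. A type $B$ permutation tableau is a filling of the result that satisfies the two conditions above, and in which an added row ending in $0$ contains no $1$. These tableaux form the set $\PT_B(n)$. Chen and Zhou \cite{CZ} put $\signb(T)=(-1)^{\urB(T)}$, where $\urB(T)$ counts
\begin{itemize}
\item the original rows that contain a $1$ and have no $0$ below a $1$, and
\item the unrestricted columns for which the added row ending in that column has no $0$ below a $1$.
\end{itemize}

\begin{thm}[\cite{CZ}]\label{th:oldB}
The sum of $\signb(T)$ over $\PT_B(n)$ is $2^{n/2}$ for even $n$ and $0$ for odd $n$.
\end{thm}

Write $\bar\imath=2n+1-i$, and let $SP_{2n}$ be the group of permutations of $[2n]$ that commute with $i\mapsto\bar\imath$. Reflecting a tableau in its diagonal and following the zigzag paths gives a bijection $\Phi_B\colon\PT_B(n)\to SP_{2n}$; see \cite[Theorem 3.3]{CZ}. An element $\pi\in SP_{2n}$ permutes the $n$ pairs $\{i,\bar\imath\}$. In type $B$, a $k$-cycle always means a cycle of $k$ pairs. It is positive if $\pi^k(i)=i$ on it, and negative if $\pi^k(i)=\bar\imath$. The lengths and signs of the cycles determine the conjugacy class. For a class $C$, let
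\[
s_B(C)=\sum_{T:\ \Phi_B(T)\in C}\signb(T).
\]

In Section 3 we refine Theorem \ref{th:oldB} exactly by the numbers of positive and negative $1$-cycles. In view of Theorem \ref{th:A} and of the small total in Theorem \ref{th:oldB}, one might expect $s_B(C)$ to vanish for most $C$. The next theorem, proved in Section 4, shows that it does not. Put $\beta=\int_0^\infty e^{-s^2/2}\,ds=1.2533\ldots$.

\begin{thm}\label{th:B}
There is an absolute constant $c$ with the following property. Let $C$ be a conjugacy class of $SP_{2n}$ with $n-N$ positive $1$-cycles, $f$ negative $1$-cycles, and $a$ cycles of length $2$, of which $a^+$ are positive. If $N\to\infty$ and $a\le N/\log^cN$, then, uniformly in $C$,
\[
\frac{s_B(C)}{|C|}=(1+o(1))\,\frac{N-2fN+f^2}{N^2}+(1+o(1))\,\frac{\beta a^+}{N^{3/2}}.
\]
\end{thm}

No assumption is made on $f$ or on the cycles of length at least three. As a consequence, $s_B(C)<0$ for almost all classes (Corollary \ref{cor}). Some bound on $a$ is needed, since $s_B(C)=|C|$ when all cycles are positive $2$-cycles. We do not obtain an exact formula for $s_B(C)$ in general, nor its asymptotics for $a>N/\log^cN$.

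\section{Proofs of Theorems \ref{th:gf} and \ref{th:A}}

In this section, we first translate $\urc$ and $\urB$ into a record statistic. We then prove Theorem \ref{th:gf} by averaging over the subgroups $S_1\subset S_2\subset\cdots\subset S_n$, and Theorem \ref{th:A} by an involution that preserves the cycle type.

Following \cite{SZ}, call an index $i$ an exclusive record of $\pi$ if
\[
\pi_i>\max(i,\pi_1,\ldots,\pi_{i-1}),
\]
and let $\er(\pi)$ be the number of exclusive records. For $\pi\in S_n$, define $\pi^*$ by $\pi^*_i=n+1-\pi_{n+1-i}$. It is conjugate to $\pi$. The following proposition restates results of Chen and Zhou.

\begin{prop}\label{pr:CZ}
For $T\in\PT(n)$, the label $i$ belongs to an unrestricted column if and only if $n+1-i$ is an exclusive record of $\Phi(T)^*$. For $T\in\PT_B(n)$, we have $\urB(T)=\er(\Phi_B(T))$.
\end{prop}

\pf Let $I(\pi)$ be the set of $i$ such that $\pi_i<i$ and $\pi_i$ is not the middle term of a decreasing subsequence of length three. By \cite[Lemmas 2.3 and 3.4]{CZ} and their proofs, $I(\Phi(T))$ is the set of unrestricted columns in type $A$, and $\urB(T)=|I(\Phi_B(T))|$ in type $B$. If $\pi_i<i$, then some earlier entry exceeds $\pi_i$. Hence $i\in I(\pi)$ exactly when $\pi_i$ is smaller than $i$ and than all later entries. Passing to $\pi^*$ turns these indices into exclusive records. Finally, $\pi^*=\pi$ for $\pi\in SP_{2n}$.\qed

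\begin{lem}\label{le:fix}
Deleting a fixed point of $\pi$ and standardizing the remaining entries does not change $\er(\pi)$.
\end{lem}

\pf The index $i$ is an exclusive record if and only if $i<\pi_i$ and there is no $j$ with $j<i<\pi_i<\pi_j$. This condition involves only the relative order of the points that are not fixed.\qed

The next lemma determines the joint distribution of the cycle type and the whole set of exclusive records. Let $g_k(\pi)$ be the product of the indeterminates $t_i$ over the exclusive records $i>k$ of $\pi$, and put
\[
G_n(t_1,\ldots,t_n)=\sum_{\pi\in S_n}g_0(\pi)p_\pi,\qquad c_k=\prod_{i=1}^k(t_i+i-1).
\]

\begin{lem}\label{le:rec}
For $n\ge0$,
\[
G_n(t_1,\ldots,t_n)+\sum_{k=1}^nc_{k-1}(t_k-1)\,h_k\,G_{n-k}(t_{k+1},\ldots,t_n)=c_nh_n.
\]
\end{lem}

\pf Let $U_k=\sum_{\pi\in S_n}g_k(\pi)p_\pi$, so that $U_0=G_n$ and $U_n=n!\,h_n$. Fix $1\le k\le n$, and let $\sigma\in S_k\subseteq S_n$. An exclusive record $i\ge k$ has $\pi_i>k$. Thus permuting the values $1,\ldots,k$ neither creates nor destroys such a record, that is, $g_{k-1}(\sigma\pi)=g_{k-1}(\pi)$. Since $\sigma\pi$ and $\pi\sigma$ are conjugate,
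\[
U_{k-1}=\sum_\pi g_{k-1}(\pi)p_{\sigma\pi}=\sum_\pi g_{k-1}(\pi)p_{\pi\sigma}=\sum_\pi g_{k-1}(\pi\sigma^{-1})p_\pi.
\]

We now average over $\sigma\in S_k$. The permutation $\pi\sigma^{-1}$ is obtained by rearranging the first $k$ entries of $\pi$, which does not change $g_k$. The index $k$ is an exclusive record of $\pi\sigma^{-1}$ exactly when it receives the largest of these entries and $\pi([k])\ne[k]$. So the average of $g_{k-1}(\pi\sigma^{-1})$ is $g_k(\pi)(t_k+k-1)/k$ if $\pi([k])\ne[k]$, and it is $g_k(\pi)$ otherwise. The permutations with $\pi([k])=[k]$ contribute $k!\,h_kG_{n-k}(t_{k+1},\ldots,t_n)$ to $U_k$. Therefore
\[
\frac{c_{k-1}}{(k-1)!}U_{k-1}=\frac{c_k}{k!}U_k-c_{k-1}(t_k-1)\,h_k\,G_{n-k}(t_{k+1},\ldots,t_n).
\]
Summing over $k$ completes the proof.\qed

\noindent{\it Proof of Theorem \ref{th:gf}.}
Put $F_t=\sum_nG_n(t,\ldots,t)x^n$ and $H_t=\sum_n(t)_nh_nx^n$. By Proposition \ref{pr:CZ}, $F_t$ is the left-hand side of the theorem. When all $t_i$ equal $t$, we have $c_k=(t)_k$ and $c_{k-1}(t_k-1)=(t-1)_k$. Hence Lemma \ref{le:rec} says that $H_{t-1}F_t=H_t$.\qed

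\begin{example}
The coefficient of $x^4$ in Theorem \ref{th:gf} is
\[
p_1^4+6t\,p_1^2p_2+t(2t+1)\,p_2^2+4t(t+1)\,p_1p_3+t(t+1)(t+2)\,p_4.
\]
At $t=-1$ it reduces to $p_1^4-6p_1^2p_2+p_2^2$.
\end{example}

Theorem \ref{th:A} can be read off from $F_{-1}=(1-p_1x)/((1-p_1x)^2+p_2x^2)$. We also give a combinatorial proof. The involution of Chen and Zhou begins by multiplying by the transposition $(1\,2)$, and ours conjugates by a transposition instead.

\medskip
\noindent{\it Proof of Theorem \ref{th:A}.}
By Proposition \ref{pr:CZ}, we have to sum $(-1)^{\er(\pi)}$ over the permutations of type $\lambda$. Let $b_1<\cdots<b_r$ be the points moved by $\pi$, and take the largest $k$ such that $(b_1\,b_2),\ldots,(b_{2k-1}\,b_{2k})$ are cycles of $\pi$. For each $k$ there are $\binom n{2k}$ permutations with $r=2k$. They have type $(2^k,1^{n-2k})$ and $k$ exclusive records.

If $r>2k$, send $\pi$ to $\tau=s\pi s$, where $s=(b_{2k+1}\,b_{2k+2})$. This preserves the cycle type, the fixed points and $k$, so it is an involution. It remains to show that it changes the parity of $\er$. Deleting the fixed points and the first $k$ transpositions lowers both $\er(\pi)$ and $\er(\tau)$ by $k$. So we may assume that $\pi$ has no fixed point, $s=(1\,2)$ and $\pi_1\pi_2\ne21$.

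Now $\tau$ arises from $\pi$ by exchanging the first two entries and the values $1,2$. This does not affect the exclusive records $i\ge3$, and $1$ is an exclusive record of both permutations. If $\pi_1,\pi_2\ge3$, then $\tau_1\tau_2=\pi_2\pi_1$. Otherwise one of the two permutations begins with $2,b$ and the other with $b,1$, for some $b\ge3$. In either case $2$ is an exclusive record of exactly one of them.\qed

The vanishing in Theorem \ref{th:A} is the case $d=1$ of the following statement.

\begin{prop}
Let $d\ge0$ be an integer, and let $\lambda$ be a partition of $n$ with $l$ parts. The sum of $(-d)^{\urc(T)}$ over the tableaux of cycle type $\lambda$ is zero if $\lambda$ has a part greater than $d+1$. Otherwise it is nonzero and has sign $(-1)^{n-l}$.
\end{prop}

\pf From $(t)_n-(t-1)_n=n(t)_{n-1}$ and $nh_n=\sum_kp_kh_{n-k}$ we get $H_t-H_{t-1}=\sum_{k\ge1}(t)_{k-1}p_kx^kH_{t+k-1}$. Division by $H_{t-1}$ gives
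\[
F_t=1+\sum_{k\ge1}(t)_{k-1}\,p_kx^k\,F_tF_{t+1}\cdots F_{t+k-1}.
\]
Let $J_d$ be $F_{-d}$ with each $p_k$ replaced by $(-1)^{k-1}p_k$. Then
\[
J_d=1+\sum_{k=1}^{d+1}\frac{d!}{(d-k+1)!}\,p_kx^k\,J_dJ_{d-1}\cdots J_{d-k+1}.
\]
By induction on the degree in $x$, the coefficients of $J_d$ are nonnegative and involve only $p_1,\ldots,p_{d+1}$. Keeping just the constant terms of $J_{d-1},\ldots,J_0$, we see that every monomial in $p_1,\ldots,p_{d+1}$ occurs.\qed

\section{The sign-imbalance of type B refined by 1-cycles}

In this section, we extend Theorem \ref{th:oldB} by two parameters. For $T\in\PT_B(n)$, let $e(T)$ and $f(T)$ be the numbers of positive and negative $1$-cycles of $\Phi_B(T)$.

\begin{thm}\label{th:exact}
We have
\begin{multline*}
\sum_{n\ge0}x^n\sum_{T\in\PT_B(n)}\signb(T)(1+u)^{e(T)}(1+v)^{f(T)}\\
=\frac{1+(v-u)x-vx\,\bigl(2-(2u+v)x\bigr)Z(x)}{(1-ux)^2-2x^2},
\end{multline*}
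where
\[
Z(x)=\sum_{k\ge0}\frac{2^kk!\,x^k}{(1-(u+v)x)^{k+1}}.
\]
\end{thm}

For $u=v=0$ the right-hand side is $1/(1-2x^2)$, which is Theorem \ref{th:oldB}. The proof adapts the involution of \cite[Section 3]{CZ} to permutations with marked cycles.

\medskip
\pf First let $u=0$, and let $M_n$ be the coefficient of $x^n$ on the left. By Proposition \ref{pr:CZ}, $M_n$ is the sum of $(-1)^{\er(\pi)}v^{|S|}$ over the pairs $(\pi,S)$ with $\pi\in SP_{2n}$ and $S\subseteq\{i\le n:\pi_i=\bar\imath\}$. The same sum without signs is $Z_n=\sum_k\binom nkv^{n-k}2^kk!$, the coefficient of $x^n$ in $Z(x)$. For $n\ge2$ there are two cases.

\begin{itemize}
\item The case $S\cap\{1,2\}=\emptyset$.

Exchange the first two entries of $\pi$, and also the last two. The set $S$ remains admissible, and the exclusive records among $3,\ldots,2n-2$ are unchanged. The index $1$ is an exclusive record when $\pi_1\ne1$, the index $2$ when $\pi_2>\max(2,\pi_1)$, and the index $2n-1$ when $\pi_2=1$. Let $\{\pi_1,\pi_2\}=\{b,b'\}$ with $b<b'$ and $b'\ge3$. The orders $bb'$ and $b'b$ then give $1$ and $2$ such records if $b=1$, and they give $2$ and $1$ if $b>1$. So these terms cancel. The beginnings $12$ and $21$ give $0$ and $2$ such records, and together they contribute $2M_{n-2}$.

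\item The case $S\cap\{1,2\}\ne\emptyset$.

If $\pi_1=\bar1$, then $\er(\pi)=1$. Otherwise $\pi_2=\bar2$. If $\pi_1=1$, then again $\er(\pi)=1$. If not, the exclusive records are $1$, $2$ and the position of $2n$. Hence the sign is always $-1$, and by inclusion-exclusion this case contributes $-2vZ_{n-1}+v^2Z_{n-2}$.
\end{itemize}

Thus $M_n=2M_{n-2}-2vZ_{n-1}+v^2Z_{n-2}$. Together with $M_0=1$ and $M_1=-v$, this proves the theorem for $u=0$.

For general $u$, mark any set of positive $1$-cycles with weight $u$ each, and delete the marked ones. By Lemma \ref{le:fix}, the coefficient of $x^n$ becomes $\sum_k\binom nku^{n-k}M_k$. This amounts to replacing $x$ by $x/(1-ux)$ and dividing by $1-ux$, which yields the stated formula.\qed

\section{The sign-imbalance of a conjugacy class of type B}

In this section, we prove Theorem \ref{th:B}. We encode a random element of $C$ as a set of points, and cancel most configurations by conjugations that reverse the sign. Two kinds of configurations survive, and they give the two terms of the formula.

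Throughout, $N$ is large and $a\le N/\log^cN$. We write $\tO(y)$ for $O(y\log^{b}N)$, where $b$ is an absolute constant that does not depend on $c$. We take $c$ large enough that each of the finitely many quantities $\tO(a/N)$ below is $O(\log^{-2}N)$.

Deleting the positive $1$-cycles maps $C$ onto a class of $SP_{2N}$, with fibres of equal size. By Lemma \ref{le:fix}, we may therefore assume that $n=N$. Then every left-to-right maximum of $\pi\in C$ gives an exclusive record. Put $\rho_i=\overline{\pi_i}$, and call the pairs $(i,\rho_i)$, $i\in[2N]$, the \emph{points} of $\rho$. The mirror image $(\bar\imath,\bar\jmath)$ of a point $(i,j)$ is again a point. One point \emph{dominates} another if it is smaller in both coordinates, and a point is \emph{minimal} if no point dominates it. Let $\eps$ be $-1$ raised to the number of minimal points. By Proposition \ref{pr:CZ}, for uniformly random $\pi\in C$,
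\[
s_B(C)/|C|=\E[\eps].
\]

As $i\mapsto\bar\imath$ is central in $SP_{2N}$, the element $\rho$ is uniform on a conjugacy class, and its cycles have the same lengths as those of $\pi$. A $1$-cycle gives points $(i,i)$ and $(\bar\imath,\bar\imath)$. Since $\rho^2=\pi^2$, the $2$-cycles keep their signs. The points of a positive $2$-cycle are $(i,j)$, $(j,i)$ and their mirror images. In particular, if all cycles are positive $2$-cycles, then the minimal points come in pairs and $s_B(C)=|C|$. The points of a negative $2$-cycle are $(i,j)$, $(j,\bar\imath)$ and their mirror images, and exactly one of them lies in $[N]^2$.

As in the type $A$ approach of Dubach \cite{Du}, we generate the points by labeling a fixed graph at random. Fix $\sigma$ in the class of $\rho$, and view it as a directed graph with edges $v\to\sigma(v)$, whose vertices form $N$ pairs $\{v,\bar v\}$. Label the vertices by a uniformly random $\ell\in SP_{2N}$, and take $\rho=\ell\sigma\ell^{-1}$. The edge $v\to\sigma(v)$ then gives the point $(\ell(v),\ell(\sigma(v)))$. The \emph{depth} of a label $i$ is $|i|=\min(i,\bar\imath)$. Vertices and points that belong to cycles of length at most $2$ are called \emph{short}.

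A \emph{rectangle} is a set $R=[K]\times[H]$ with $K,H\le N$, where sides that are not integers are rounded down. Let $X_R$ be the number of points in $R$.

\begin{lem}\label{le:sparse}
For every class and every rectangle, $\Prob(X_R\le1)=O(e^{-\delta KH/N})$, where $\delta>0$ is an absolute constant.
\end{lem}

\pf Put $\mu=KH/N$, so that $K,H\ge\mu$. We use the Chernoff bounds, which hold for hypergeometric as well as binomial variables \cite{Ho}. If $f\ge N/2$, the number of $1$-cycles of depth at most $\min(K,H)$ is hypergeometric with mean at least $\mu/2$, and each of them gives a point of $R$.

If $f<N/2$, we can choose $\lfloor N/7\rfloor$ edges whose ends all lie in different pairs. Reveal the depths of their tails. With probability $1-e^{-\Omega(\mu)}$, at least $K/8$ tails have depth at most $K$, and at most $H/2$ tails have depth at most $H$. Given this, the number of chosen edges with tail depth at most $K$ and head depth at most $H$ is hypergeometric with mean at least $\mu/16$. Each of these edges gives a point of $R$ independently with probability $1/4$. The lemma follows.\qed

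Set $m=\lceil\sqrt N\log N\rceil$, and call a pair $(i,j)$ of positive integers \emph{low} if $ij\le m^2$. The number $Q$ of low pairs is $\tO(N)$. Let $\eps^*$ be $-1$ raised to the number of low minimal points. By Lemma \ref{le:sparse}, outside an event of probability $O(N^{-3})$, every rectangle of area at least $m^2/4$ contains two points. Then every minimal point $(i,j)$ is low, as one sees from the rectangle $[\min(i,N)]\times[\min(j,N)]$. Hence
\begin{equation}\label{eq:star}
\E[\eps]=\E[\eps^*]+O(N^{-3}).
\end{equation}

Let $(i,j)$ and $(i',j')$ be points such that $i,j,i',j'$ have distinct depths. To \emph{switch} them is to exchange the labels $j,j'$ and also the labels $\bar\jmath,\bar\jmath\,'$. The two points become $(i,j')$ and $(i',j)$. Six other points move, which we call \emph{side points}. Two of them are $(j,\rho_j)$ and $(j',\rho_{j'})$, which exchange their first coordinates. The remaining four are the mirror images of these two and of $(i,j)$, $(i',j')$.

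\begin{lem}\label{le:switch}
Suppose that, for some $K$, the entries $j,j'$ are the two smallest among $\rho_1,\ldots,\rho_K$. Suppose also that, both before and after the switch, the two switched points are low and no side point is a low minimal point. Then the switch reverses $\eps^*$.
\end{lem}

\pf A low point that is not minimal is dominated by a low minimal point. So we may delete the side points from both configurations without changing their low minimal points. Say $i<i'$. In both configurations the point in position $i$ is minimal and dominates the points strictly between positions $i$ and $i'$. The points before position $i$ keep their status, and so do those after position $i'$. The point in position $i'$ is minimal in exactly one of the two configurations.\qed

We write $\E[Y;A]$ for the expectation of $Y$ times the indicator of $A$.

\begin{lem}\label{le:rect}
Assume that $f\le N/4$. Condition on the labels of all short vertices and of at most eight further pairs, and call these vertices frozen. Let $R=[K]\times[H]$ be a rectangle with $KH\le m^2$, such that no edge with both ends frozen gives a point of $R$. Then the conditional value of $\E[\eps^*;X_R\ge2]$ is $\tO((K+H)/N)$. If only the short vertices are frozen, it is $\tO(K/N)$.
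\end{lem}

\pf If $X_R\ge2$, let $(i,j)$ and $(i',j')$ be the two points of $R$ with the smallest second coordinates. Call the labeling good if
\begin{itemize}
\item[(a)] the six labels $i,j,\rho_j,i',j',\rho_{j'}$ belong to unfrozen vertices;
\item[(b)] their depths are distinct;
\item[(c)] $|x|\,|y|>m^2$ for all $x\in\{j,j'\}$ and $y\in\{\rho_j,\rho_{j'}\}$.
\end{itemize}
For a good labeling, no side point is low before or after the switch, so none of them lies in $R$. The switched labeling is therefore good, with the same set $\{j,j'\}$. By Lemma \ref{le:switch}, the good labelings cancel in pairs.

It remains to bound the probability that $X_R\ge2$ and the labeling is not good. At least $N/2$ pairs are unfrozen, so $r\le6$ unfrozen pairs receive prescribed depths with probability $O(N^{-r})$. We use a union bound over the two edges that give the two points. They lie on cycles of length at least $3$, and they are not mirror images of each other.

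If (a) fails, one of the two edges is among the $O(1)$ edges near the further frozen pairs, and by hypothesis it has an unfrozen end. This has probability $O((K+H)/N)$, and it is impossible if there are no further frozen pairs.

If (a) holds and (b) fails, there are $O(N)$ choices for the two edges. They meet at least three pairs, two of depth at most $K$ and a third of depth at most $H$. The probability is $O(N\cdot K^2H/N^3)=\tO(K/N)$.

If only (c) fails, there are $O(N^2)$ choices for the two edges and $O(K^2HNQ)$ choices for the six depths. The probability is $O(K^2HQ/N^3)=\tO(K/N)$.\qed

Call a rectangle \emph{standard} if its area lies between $m^2/4$ and $m^2$. When we apply Lemma \ref{le:rect} to standard rectangles, we drop the restriction $X_R\ge2$, at a total cost of $O(N^{-3})$. Note also that, given the labels of a bounded number of pairs, the probability that some other short cycle gives a point in a prescribed rectangle of area at most $m^2$ is
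\begin{equation}\label{eq:short}
O(fm/N+am^2/N^2).
\end{equation}

We call the vertices labeled $1$ and $2$ the \emph{roots}, and we distinguish three events:
\begin{itemize}
\item[$A_0$:] $\rho_1$ or $\rho_2$ belongs to $\{1,2\}$;
\item[$A_1$:] $A_0$ fails and a root lies on a $2$-cycle;
\item[$A_2$:] $A_0$ fails and both roots lie on cycles of length at least $3$.
\end{itemize}
Exactly one of them occurs. We first show that $A_2$ is negligible.

\begin{lem}\label{le:long}
We have $\E[\eps^*;A_2]=o((f+1)/N)$.
\end{lem}

\pf Let $A_2'$ be the part of $A_2$ in which the pairs of the two roots lie on one cycle at distance at most $3$. Then $\Prob(A_2')=O(1/N)$. On $A_2\setminus A_2'$, put
\[
u_k=\rho(k),\qquad z_k=\rho^2(k),\qquad w_k=\rho^{-1}(k)\qquad(k=1,2).
\]
These labels have distinct depths, all at least $3$, except that $|z_k|=|w_k|$ if $k$ lies on a $3$-cycle. Let $B$ be the part of $A_2\setminus A_2'$ in which, for some $k,l\in\{1,2\}$,
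\begin{equation}\label{eq:bad}
|u_l|\,|z_k|\le m^2,\qquad u_l>|z_k|,\qquad w_k>|u_l|.
\end{equation}
The first inequality shows that $\Prob(B)=\tO(1/N)$.

Switching $(1,u_1)$ and $(2,u_2)$ exchanges $u_1$ and $u_2$ and fixes every $z_k$ and $w_k$. It is therefore an involution on $A_2\setminus(A_2'\cup B)$. On this event, \eqref{eq:bad} fails for $l=k$. So $(u_k,z_k)$ and its mirror image are either both not low, or both dominated by $(k,u_k)$, or both dominated by $(w_k,k)$. The other side points $(\bar k,\bar u_k)$ are dominated by $(w_1,1)$. The switched points are low because $4N\le m^2$. By Lemma \ref{le:switch},
\[
\E[\eps^*;A_2]=\E[\eps^*;A_2']+\E[\eps^*;B].
\]
This is $\tO(1/N)$, which proves the lemma for $f>N/4$. Assume now that $f\le N/4$.

On $A_2'$, freeze the short vertices and the pairs of the roots, and take $R=[m]^2$. As $A_0$ fails, an edge between these two pairs gives no point of $R$. Lemma \ref{le:rect} and \eqref{eq:short} give
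\[
\E[\eps^*;A_2']=\tO\bigl((f+1)N^{-3/2}+aN^{-2}\bigr).
\]

On $B$, freeze in addition the pairs that carry $u_k,z_k,w_k$ for $k=1,2$. Take the first $(k,l)$ that satisfies \eqref{eq:bad}, and put $x=|u_l|$, $y=|z_k|$ and $d=N^{1/4}$. At a cost of $\tO(N^{-5/4})$ in probability, we may assume that $xy>m^2/d$, and that the other newly frozen pairs have depth greater than $m^2/d$. Consider a rectangle with both sides at most $m^2/d$. Apart from short points, edges with both ends frozen can give only the following points in it:
\[
(l,x)\ \text{ if }u_l=x,\qquad (x,y),\qquad (y,k)\ \text{ if }w_k=y.
\]

Suppose that $x>y$. Then \eqref{eq:bad} excludes the third point. If $y>d$, the other two lie outside $[m^2/d]\times[d]$. If $y\le d$, then $x>m^2/d^2>m$, and they lie outside $[m]^2$. Suppose instead that $x<y$. Then \eqref{eq:bad} excludes the first point, and in the same way the other two lie outside $[d]\times[m^2/d]$ or outside $[m]^2$.

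In each case we have a standard rectangle, chosen without reference to the short labels, to which Lemma \ref{le:rect} applies unless it contains a short point. Together with \eqref{eq:short}, this gives
\[
\E[\eps^*;B]=\tO\bigl(N^{-5/4}+fN^{-3/2}+aN^{-2}\bigr).
\]
Both contributions are $o((f+1)/N)$.\qed

Next we evaluate the contribution of the $2$-cycles.

\begin{lem}\label{le:two}
We have $\E[\eps^*;A_1]=(1+o(1))\beta a^+N^{-3/2}+o((f+1)/N)$.
\end{lem}

\pf A root lies on a $2$-cycle with probability $O(a/N)$. This proves the lemma for $f>N/4$, so assume that $f\le N/4$. For $k\in\{1,2\}$ and $3\le y\le m$, let $W_{k,y}$ be the event that $\rho_k=y$ and $\rho_y=k$. It has probability $a^+/(N(N-1))$. Let $W$ be the union of these events. We first show that $A_1\setminus W$ is negligible, and then treat $A_1\cap W$.

Put $L=m^2/N$. For an integer $k$ with $L\le k\le m$, let $D_k$ be the event that every standard rectangle $[K]\times[H]$ with $K\le k$ contains a point of a $2$-cycle. On $D_k$, choose such a point $(i_1,j_1)$ in $[L]\times[N]$. As long as $j_s>m^2/k$, choose a further one $(i_{s+1},j_{s+1})$ in $[m^2/j_s]\times[j_s-1]$. We obtain a \emph{chain} of $r\ge1$ points with
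\[
i_1\le L,\qquad i_{s+1}j_s\le m^2\quad(s<r),\qquad j_r\le m^2/k.
\]
Its points come from distinct $2$-cycles, because all $i_s\le m$, while $j_s>m$ for $s<r$. There are at most $LQ^{r-1}m^2/k$ possible chains with $r$ points. The probability that $r$ prescribed points arise from distinct $2$-cycles is at most $(8a/N^2)^r$. If a specified one of these cycles must be positive, one factor $a$ may be replaced by $a^+$. Since $8aQ/N^2=o(1)$, summing over $r$ gives
\begin{equation}\label{eq:Dk}
\Prob(D_k)=\tO\Bigl(\frac{a}{Nk}\Bigr).
\end{equation}

If $D_m$ fails, let $\kappa$ be the least $k$ for which $D_k$ fails. Using only the labels of the $2$-cycles, choose a standard rectangle of width at most $\kappa$ that avoids their points. It contains a point of a $1$-cycle with conditional probability $O(f\kappa/N)$, and otherwise the last assertion of Lemma \ref{le:rect} applies. The expectation of $\kappa$, restricted to the event that $D_m$ fails and a root lies on a $2$-cycle, is at most
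\[
O(La/N)+\sum_k\Prob(D_k)=\tO(a/N)
\]
by \eqref{eq:Dk}. Hence every part of $A_1\setminus D_m$ that is determined by the short labels contributes $\tO(a(f+1)/N^2)$ to $\E[\eps^*]$. Let $D_m'$ be defined like $D_m$ with the two coordinates interchanged. The map $\rho\mapsto\rho^{-1}$ preserves the class, $\eps^*$ and $A_1$, so the same bound holds for such parts of $A_1\setminus D_m'$.

The events $A_1$, $W$, $D_m$ and $D_m'$ are all determined by the short labels. So what is left of $A_1\setminus W$ is its intersection with $D_m\cap D_m'$. There we have a chain and a transposed chain for $k=m$, and we bound the probability in two cases.

\begin{itemize}
\item One of the chains uses a positive $2$-cycle.

If this chain has at least two points, the count above gives probability $\tO(a^+aN^{-5/2})$. If it has one point, then its cycle contains no root, because $W$ and $A_0$ fail. So a root lies on another $2$-cycle. This costs a factor $O(a/N)$ and gives the same bound.

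\item Both chains use only negative $2$-cycles.

Each such cycle has only one point in $[N]^2$, and the two chains can have only their last point in common. If they are disjoint, the count above gives probability $\tO(a^2N^{-3})$. Otherwise chains with $r$ and $r'$ points use $r+r'-1$ cycles, and they can be chosen in at most $L^2Q^{r+r'-2}$ ways. Summing over $r$ and $r'$ gives $\tO(aN^{-2})$.
\end{itemize}

We conclude that
\[
\E[\eps^*;A_1\setminus W]=\tO\Bigl(\frac aN\Bigr)\cdot\Bigl(\frac{f+1}N+\frac{a^+}{N^{3/2}}\Bigr),
\]
which lies within the stated error.

We turn to $A_1\cap W$. If $f>\sqrt N/\log^3N$, then both $\Prob(W)$ and $a^+N^{-3/2}$ are $\tO(af/N^2)=o(f/N)$, and we are done. So let $f\le\sqrt N/\log^3N$. Condition on $W_{k,y}$, and put $R=[y-1]^2$. By \eqref{eq:short}, with probability $1-O(\log^{-2}N)$ the other root is not short, $R$ contains no short point, and no point of $R$ has a coordinate $1$ or $2$. In that case $A_1$ holds and no other event $W_{k',y'}$ occurs.

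If moreover $X_R\le1$, we can list the minimal points. They are $(k,y)$, $(y,k)$, the point of $R$ if there is one, and, for $k=2$, the two points with a coordinate $1$. All of them are low, so $\eps^*=(-1)^{X_R}$. The labelings with $X_R\ge2$ contribute $\tO(N^{-1/2})$ by Lemma \ref{le:rect}. Therefore
\begin{equation}\label{eq:W}
\E[\eps^*;A_1\cap W]=\frac{a^+}{N(N-1)}\sum_{k=1}^2\sum_{y=3}^m\bigl(\Delta_{k,y}+O(\log^{-2}N)\bigr),
\end{equation}
where $\Delta_{k,y}=\Prob(X_R=0\mid W_{k,y})-\Prob(X_R=1\mid W_{k,y})$. The error terms inside the sum add up to $o(\sqrt N)$.

Given $W_{k,y}$, deleting the $2$-cycle through $k$ leaves a uniform element of a class of $SP_{2N-4}$, and $R$ becomes $[y-2]^2$. Lemma \ref{le:sparse} thus gives $|\Delta_{k,y}|=O(e^{-\delta y^2/N})$.

Now let $y/\sqrt N\to s>0$. We claim that $X_R$ converges in distribution to a Poisson variable of mean $s^2/2$. The short points can be ignored, and we compute the $r$th factorial moment of the number of other points in $R$. There are $(1+o(1))(2N)^r$ sequences of $r$ edges that meet $2r$ distinct pairs, and each lands in $R$ with probability $(1+o(1))(y/2N)^{2r}$. Together they contribute $(s^2/2)^r+o(1)$. An edge and its mirror image cannot both land in $R$. Any other sequence meets $v$ pairs forming $q$ connected components with $v>2q$, and such sequences contribute $O(N^{q-v/2})=o(1)$. This proves the claim.

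By dominated convergence,
\[
\frac1{\sqrt N}\sum_{y=3}^m\Delta_{k,y}\longrightarrow\int_0^\infty e^{-s^2/2}\Bigl(1-\frac{s^2}2\Bigr)ds=\frac\beta2.
\]
Substituting this into \eqref{eq:W} completes the proof.\qed

It only remains to evaluate the contribution of $A_0$.

\medskip
\noindent{\it Proof of Theorem \ref{th:B}.}
If $\rho_1=1$, there is one minimal point. If $\rho_2=2$ and $\rho_1\ne1$, there are three. If $\rho_1=2$ or $\rho_2=1$, there are two. All these points are low. We have
\[
\Prob(\rho_1=1\text{ or }\rho_2=2)=\frac{2f}N-\frac{f(f-1)}{N(N-1)}
\]
and
\[
\Prob(\rho_1=2)=\Prob(\rho_2=1)=\frac{N-f}{2N(N-1)},
\]
and the last two events occur together with probability $O(a/N^2)$. Hence
\[
\E[\eps^*;A_0]=\frac{N-2fN+f^2}{N(N-1)}+O\Bigl(\frac a{N^2}\Bigr).
\]
For $f\ge1$,
\begin{equation}\label{eq:size}
2fN-N-f^2=f(N-1)+(f-1)(N-f)\ge f(N-1).
\end{equation}
So the main term has absolute value at least $\max(f,1)/N$, and it absorbs all errors of size $o((f+1)/N)$. The theorem now follows from \eqref{eq:star} and Lemmas \ref{le:long} and \ref{le:two}.\qed

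\begin{cor}\label{cor}
Let $N$ be sufficiently large and $a\le N/\log^cN$. If $f=0$, then $s_B(C)>0$. If $f\ge1$ and $a^+\le f\sqrt N/2$, then $s_B(C)<0$. Moreover, the proportion of conjugacy classes of $SP_{2n}$ with $s_B(C)<0$ tends to $1$ as $n\to\infty$.
\end{cor}

\pf The first two assertions follow from Theorem \ref{th:B}, \eqref{eq:size} and $\beta<2$. The number $P(n)$ of classes is the number of pairs of partitions of total size $n$. By Meinardus' theorem \cite{Me}, $P(n)\sim\alpha n^{-5/4}e^{\alpha'\sqrt n}$ for some positive constants $\alpha,\alpha'$. Exactly $P(n-jk)$ classes have at least $k$ cycles of a given sign and length $j$. Hence almost all classes satisfy $f\ge n^{1/4}$, $a\le n^{2/3}$ and $N\ge n/2$. For large $n$, the second assertion applies to all of these classes.\qed

\end{document}
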